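# Universality of finitely forcible graphons: the optimal fraction, and uniform and smooth versions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Král' and Martins proved that every graphon occupies a $1/14$ fraction of some finitely forcible graphon. Král', Lovász, Noel and Sosnovec raised the fraction to $1-\varepsilon$. We show that forcing graphs with $O(\sqrt{\log(1/\varepsilon)})$ vertices suffice for this, and that this bound is optimal up to a constant factor. We also show that every graphon can be made finitely forcible by a uniformly small change of the edges meeting any prescribed set of positive measure. If the set is an interval, the change can be made to preserve continuity or smoothness.

## 1. Introduction

A *kernel* is a bounded symmetric measurable function $U:[0,1]^2\to\mathbb R$. A *graphon* is a kernel with values in $[0,1]$. The density of a finite simple graph $F$ in $U$ is
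$$t(F,U)=\int\prod_{ab\in E(F)}U(x_a,x_b)\,dx .$$
Two kernels are *weakly isomorphic* if all their densities agree.

A family $\mathcal F$ *forces* a graphon $W$ if every graphon $U$ with $t(F,U)=t(F,W)$ for all $F\in\mathcal F$ is weakly isomorphic to $W$. We call $W$ *$n$-forcible* if the graphs with at most $n$ vertices force it. (Induced densities give the same notion.) We call it *strongly $n$-forcible* if this holds even when $U$ ranges over all kernels. It is *finitely forcible* if it is $n$-forcible for some $n$.

We say that $W$ *occupies a fraction $a$* of $W'$ if, for some set $Y$ of measure $a$, the restriction of $W'$ to $Y^2$, with normalized measure, is weakly isomorphic to $W$.

### Previous results

* Cooper, Král' and Martins [2] proved that every graphon occupies a fraction $1/14$ of a finitely forcible graphon.
* Král', L. M. Lovász, Noel and Sosnovec [5] replaced $1/14$ by $1-\varepsilon$ for every $\varepsilon>0$. To our knowledge this is the strongest previous universality theorem. Their construction has $\Omega(1/\varepsilon)$ parts distinguished by their degrees, and accordingly uses forcing graphs with $\Omega(1/\varepsilon)$ vertices. They also showed that the forcing family must depend on $\varepsilon$.
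* Both constructions are discontinuous. Zhang [8] recently found a one-parameter family of nonconstant real-analytic finitely forcible graphons. This answered the question of Lovász and Szegedy [7] whether any nonconstant continuous example exists.

### New results

**Theorem 1 (optimal fraction).** *There are absolute constants $c>0$ and $n_0$ such that the following hold for all $n\ge n_0$.*

*(a) Every graphon occupies a fraction $1-2^{-cn^2}$ of a strongly $n$-forcible graphon.*

*(b) Some graphon does not occupy a fraction $1-2^{-n^2}$ or more of any $n$-forcible graphon.*

Thus the order of the forcing graphs needed for universality with fraction $1-\varepsilon$ is $\Theta(\sqrt{\log(1/\varepsilon)})$. We have not optimized $c$.

In [2] and [5], the edges at the auxiliary vertices are dictated by the construction. The next two theorems show that these edges can also be prescribed, up to an arbitrarily small error. The *cross* of a set $S$ is $(S\times[0,1])\cup([0,1]\times S)$.

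**Theorem 2 (uniform version).** *Let $W$ be a graphon, let $S\subseteq[0,1]$ have measure $|S|>0$, and let $0<\varepsilon\le1$. There is a strongly $O(\varepsilon^{-2}|S|^{-4})$-forcible graphon $W'$ such that $W'=W$ outside the cross of $S$ and $\|W'-W\|_\infty\le\varepsilon$.*

**Theorem 3 (smooth version).** *Let $W\in C^k([0,1]^2)$ be a graphon, where $0\le k\le\infty$. Let $S\subseteq[0,1]$ be a nonempty open interval, let $j\le k$ be finite, and let $\varepsilon>0$. There is a graphon $W'\in C^k([0,1]^2)$, strongly $n$-forcible for some $n$, such that $W'=W$ outside the cross of $S$ and $\|W'-W\|_{C^j}\le\varepsilon$.*

In particular, finitely forcible graphons are dense among all graphons in $L^\infty$, and among $C^k$ graphons in the $C^k$ topology.

A continuous graphon, or a $C^k$ graphon with values in $(0,1)$, can be rescaled to $[0,1-\varepsilon]^2$ and extended to a graphon of the same class. By Theorem 3 it therefore occupies a fraction $1-\varepsilon$ of a finitely forcible graphon of that class. The real-analytic analogue of Theorem 3 is false, by the identity theorem and because the graphon $xy$ is not finitely forcible [7].

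### Method and tools

Section 3 shows that a graphon able to store a sequence of functions can be made to store a description of itself, and is then finitely forcible. Sections 4 and 7 construct such storage. Section 5 locates the storage using very small graphs, and Section 6 proves the lower bound.

We borrow several ideas. Encoding a graphon in finitely many reals and finishing with the density of $C_4$ comes from [2]; an operator form of the last step is in [5]. Recognizing parts by their degrees comes from [4]. Rooted-graph identities and the gradient obstruction to forcing are used in [7]. A rational kernel is forced by clearing denominators in [8].

No earlier forcing theorem is used in our proofs. Besides textbook analysis, we use three results.

* **Markov's inequality.** A polynomial $p$ of degree at most $k$ satisfies $\max|p'|\le (2k^2/\ell)\max|p|$ on an interval of length $\ell$.
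* **Grothendieck's inequality**, in dual form with $K_G<2$ [6]. For finitely many vectors $\phi_a,\psi_b$ in the unit ball of a real Hilbert space, the matrix $(\frac12\langle\phi_a,\psi_b\rangle)$ is a convex combination of rank-one $\pm1$ matrices.
* **Uniqueness of limits** [1]. Weakly isomorphic graphons have almost everywhere equal pullbacks under suitable measure-preserving maps.

## 2. Definable functions

We ignore null sets, and $\|\cdot\|$ denotes the $L^\infty$ norm. A function of two variables is identified with its integral operator. We write $K^*$ for the transpose, $K\circ K'$ for composition, and $(f\otimes h)(x,y)=f(x)h(y)$.

An *expression* $e$ is a formal real linear combination of simple graphs with the same number of labelled roots, either $0$, $1$ or $2$. Its *order* is the largest number of vertices of these graphs. Its value $e^U$ at a kernel $U$ is defined like $t(F,U)$, without integrating the root variables. A function of the form $e^U$ is *definable* in $U$. Examples are the constants, $U$ itself, and the degree function $U1$.

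Gluing graphs along roots and forgetting roots shows that expressions can be multiplied and their variables integrated out. Orders at most add. The only restriction is that no double edge may arise. This matters only for products of two-variable factors in the same pair of variables. Such products are allowed when the factors have nonadjacent roots, as compositions $K\circ K'$ do.

**Lemma 4.** *Let $e$ have order $r$, and let the kernels $U,W$ have the same densities of all graphs with at most $4r$ vertices. If $e^W=0$, then $e^U=0$.*

*Proof.* With no roots this is immediate. With one root, $e$ vanishes exactly when $\int e^2=0$. With two roots, it vanishes exactly when $\iint(e\circ e^*)^2=0$. Both integrals are unrooted expressions of order at most $4r$. ∎

## 3. Graphons that describe themselves

Let $\mathcal X$ be $L^\infty[0,1]$ or $C^\infty[0,1]$. A subset of $C^\infty$ is *bounded* if it is bounded in every $C^j$ norm. A *message* is a bounded family $g=(g_{l,n})_{1\le l\le13,\ n\ge1}$ in $\mathcal X$. Put
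$$[g]=\sup_{l,n}2^{-n}\|g_{l,n}\|.$$

A *memory of order $r$* assigns a graphon $W_g$ to every message with $[g]$ sufficiently small. It comes with disjoint sets $A_1,A_2,\dots$ and a bounded function $w\ge0$ vanishing outside their union, all independent of $g$. We require:

* **(M1)** $\|W_g-W_{g'}\|\le C[g-g']$ for some constant $C$.
* **(M2)** For each $l$, the function
$$K_l(s,y)=w(s)\sum_n1_{A_n}(s)\,g_{l,n}(y)$$
is definable in $W_g$ by an expression of order at most $r$.
* **(M3)** There are $\theta\in(0,1)$ and a bounded sequence $\tau_n\in\mathcal X$ such that $\tau_n$ vanishes outside $A_n$ and $\int\tau_nw=\theta^n$.

**Proposition 5.** *For every memory of order $r$ there is a bounded set $\mathcal G\subseteq\mathcal X$ with the following property. For every sufficiently small $\eta>0$, there is a message $g$ with entries in $\mathcal G$ such that $W_{\eta g}$ is strongly $O(r)$-forcible. The implied constant is absolute.*

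*Proof.* Let $\kappa(t)=1/(1+t^2)$. For a kernel $U$ and a bounded measurable real function $\xi$, define $M_{U,\xi}:\mathbb R^2\to\mathbb R^2$ by
$$M_{U,\xi}(p,q)=\Big(\int\kappa(p-\xi(x))\,dx,\ \iint\kappa(p-\xi(x))\,U(x,y)\,\kappa(q-\xi(y))\,dx\,dy\Big).$$
Write $M_U$ when $\xi(x)=x$. If $U$ is a graphon, the values lie in $[0,1]^2$.

**Step 1: a fixed point.** For $\alpha\in[0,1]^5$, a graphon $V$ and $n\ge1$, put
$$z_n=(p_n,q_n,a_n,b_n,d_n)=\big(\cos(2\pi10^n\alpha_i)\big)_{i=1}^5,$$
$$Y_n=8(1+d_n)-|M_V(p_n,q_n)-(a_n,b_n)|^2,\qquad \sigma_n=\max(Y_n,0)^{3/2}.$$
Since $\cos10t$ is a polynomial of degree $10$ in $\cos t$, there is a polynomial map $\Phi$ of degree $10$ with $\Phi(\theta^n,z_n)=(\theta^{n+1},z_{n+1})$.

Let $g(\alpha,V)$ be the message whose thirteen entries with index $n$ are the following functions of $y$:
$$1,\quad y,\quad \tau_1(y),\quad \tau_{n+1}(y),\quad \kappa(p_n-y),\quad \kappa(q_n-y),\quad \theta^n,\quad p_n,\ q_n,\ a_n,\ b_n,\ d_n,\quad \sigma_n .$$
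All entries lie in a fixed bounded set $\mathcal G$. The message is continuous in $\alpha$ with respect to $[\cdot]$. It is Lipschitz in $V$ with an absolute constant, because only $\sigma_n$ depends on $V$, and $Y_n\le16$.

By (M1), for small $\eta$ the map $V\mapsto W_{\eta g(\alpha,V)}$ contracts $L^\infty$ distances between graphons by a factor at most $1/2$, for every $\alpha$. It therefore has a unique fixed point $V_\alpha$, which is continuous in $\alpha$. From now on $Y_n$ and $\sigma_n$ are evaluated at $V=V_\alpha$.

**Step 2: choosing $\alpha$.** We choose $\alpha$ so that:

* **(A)** $Y_n\ge0$ for all $n$.
* **(B)** For all rational $p,q\in[-1,1]$, some subsequence of $(p_n,q_n,d_n)$ tends to $(p,q,-1)$.

We construct the five decimal expansions in stages, one for each triple $(p,q,k)$ with $p,q$ as in (B) and $k\ge1$. At the start of a stage, the same finite number of digits has been fixed in each coordinate. Let $\alpha^*$ be the point with these terminating expansions, and put $\gamma_k=1-\cos(2\pi10^{-k-2})>0$.

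By continuity, we have
$$|M_{V_\alpha}(p',q')-(a,b)|^2<\gamma_k,\qquad |p'-p|+|q'-q|<1/k \tag{1}$$
whenever $\alpha$ is close enough to $\alpha^*$ and $(p',q',a,b)$ is close enough to $(p,q,M_{V_{\alpha^*}}(p,q))$.

First append zeros to all coordinates, up to a position $N\ge1$ so large that every continuation is close enough to $\alpha^*$. Next append digits to the first four coordinates so that, for every continuation, $(p_N,q_N,a_N,b_N)$ satisfies (1). This is possible because $z_N$ depends only on the digits after position $N$. To the fifth coordinate append a $5$, then $k$ zeros, then a $1$. Pad all coordinates with zeros to a common length.

For every continuation, the fractional part of $10^N\alpha_5$ is $\frac12+t10^{-k-2}$ with $1\le t\le2$. Hence $\gamma_k\le1+d_N\le4\gamma_k$. This gives $Y_N\ge0$, and the stages together give (B).

If $n$ is not one of these positions $N$, then digit $n+1$ of $\alpha_5$ is $0$ or $1$. So $d_n>0$, and $Y_n\ge0$ because the squared distance in its definition is at most $8$. This proves (A). Set $W=V_\alpha$.

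**Step 3: finitely many identities.** By (M2), rescaling and integration, the following are definable in $W$ with order $O(r)$:

* the functions $w$, $\tau_1$ and $\xi(y)=y$;
* functions $T,P,Q$ which for $s\in A_n$ equal $w(s)\tau_{n+1}(y)$, $w(s)\kappa(p_n-y)$ and $w(s)\kappa(q_n-y)$;
* functions $\hat\nu,\hat z,\hat\sigma$ which on $A_n$ equal $w\theta^n$, $wz_n$ and $w\sigma_n$.

On $X=\{w\ne0\}$ put $\nu=\hat\nu/w$, $z=(p,q,a,b,d)=\hat z/w$, $\sigma=\hat\sigma/w$, and
$$m(s)=\Big(w(s)^{-1}\!\int P(s,x)\,dx,\ \ w(s)^{-2}\!\iint P(s,x)W(x,y)Q(s,y)\,dx\,dy\Big).$$
For $s,t\in X$ and $y\in[0,1]$ we have
$$\int\tau_1w=\theta,\qquad \tau_1(s)\big((\nu,z)(s)-(\theta,z_1)\big)=0, \tag{2}$$
$$\int T(s,x)w(x)\,dx=\theta\nu(s)w(s),\qquad T(s,t)\big((\nu,z)(t)-\Phi(\nu(s),z(s))\big)=0, \tag{3}$$
$$P(s,y)\big(1+(p(s)-\xi(y))^2\big)=w(s)=Q(s,y)\big(1+(q(s)-\xi(y))^2\big), \tag{4}$$
$$\big(8(1+d(s))-|m(s)-(a(s),b(s))|^2\big)^3=\sigma(s)^2. \tag{5}$$
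The last identity uses (A).

Multiply the identities involving $s$ or $t$ by fixed powers of $w(s)$ or $w(t)$, large enough to clear denominators and to make both sides vanish off $X$. They become identities between expressions of order $O(r)$.

Let $U$ be a kernel with the same densities as $W$ up to a sufficiently large order $O(r)$. Evaluate the same expressions at $U$, keeping their names. By Lemma 4, (2)–(5) hold for $U$, with $U$ in place of $W$ in the definition of $m$.

**Step 4: decoding.** In $U$, put $X_n=\{s\in X:(\nu,z)(s)=(\theta^n,z_n)\}$. By (2), $|X_1|>0$.

Suppose $|X_n|>0$. For almost every $s\in X_n$, the first identity in (3) shows that $\{t:T(s,t)w(t)\ne0\}$ has positive measure. The second shows that this set lies in $X_{n+1}$. By induction, every $X_n$ has positive measure.

On $X_n$, (4) gives $m(s)=M_{U,\xi}(p_n,q_n)$. Then (5) gives
$$|M_{U,\xi}(p_n,q_n)-(a_n,b_n)|^2\le8(1+d_n).$$
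By (A), $M_W$ satisfies the same inequality. By (B) and continuity, $M_{U,\xi}=M_W$ on $[-1,1]^2$. Both functions are real-analytic, so they agree on $\mathbb R^2$.

The two coordinates of $M_{U,\xi}$ are convolutions of finite signed measures with $\kappa$ and $\kappa\otimes\kappa$. The Fourier transform of $\kappa$ has no zeros, so these measures are determined. Thus $\xi$ is a measure-preserving map to $[0,1]$, and $\xi\times\xi$ pushes $U\,dx\,dy$ forward to $W\,dx\,dy$.

Equivalently, $U_0(x,y)=W(\xi(x),\xi(y))$ is the compression of the operator $U$ to the subspace of $L^2$ consisting of functions of $\xi$. With respect to this subspace and its orthogonal complement, write
$$U=\begin{pmatrix}U_0&U_1\\U_1^*&U_2\end{pmatrix}.$$
Positive operators have nonnegative Hilbert–Schmidt inner product. Hence, with all products denoting composition,
$$\begin{aligned}t(C_4,U)=\|U^2\|_{HS}^2&\ge\|U_0^2+U_1U_1^*\|_{HS}^2+\|U_1^*U_1+U_2^2\|_{HS}^2\\&\ge t(C_4,W)+\|U_1U_1^*\|_{HS}^2+\|U_2^2\|_{HS}^2 .\end{aligned}$$
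Since $t(C_4,U)=t(C_4,W)$, we get $U_1=U_2=0$. So $U=U_0$, which is weakly isomorphic to $W$. ∎

## 4. A memory near any measurable graphon

A measurable graphon need not be nearly constant on any rectangle. The next lemma nevertheless lets us plant an exact pattern in its codegrees by a uniformly small change.

Call a measurable map into a separable Hilbert space *compact* if its range is relatively compact. For a function $e$ on $A\times B$, put
$$\|e\|_*=\inf\Big\{\sup_x\|\phi_x\|_2\,\sup_y\|\psi_y\|_2:\ e(x,y)=\langle\phi_x,\psi_y\rangle,\ \phi,\psi\text{ compact}\Big\}.$$
This dominates the supremum norm. It also satisfies the triangle inequality: rescale each representation so that its two suprema agree, and take direct sums.

**Lemma 6.** *Let $C\subseteq[0,1]$ have positive measure, and normalize the measure on $C$. Let $u:A\to L^2(C)$ and $v:B\to L^2(C)$ be compact, and let $\|e\|_*<\delta$. One can change the functions $u_x,v_y$ measurably, by at most $3\sqrt\delta$ at each point, so that $\langle u_x,v_y\rangle$ increases by exactly $e(x,y)$.*

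*Proof.* It suffices to make a change of size at most $\sqrt{2\delta}$ that preserves compactness and leaves an error of $*$-norm less than $\delta/4$. Iteration then converges uniformly, with total change at most $2\sqrt{2\delta}<3\sqrt\delta$.

Approximate the two maps in a representation of $e$ uniformly by finite-valued maps. This gives a step function $e_0$ with $\|e-e_0\|_*<\delta/8$, represented by finitely many vectors whose two suprema have product less than $\delta$. By Grothendieck's inequality,
$$e_0(x,y)=2\delta\sum_i\lambda_is_i(x)s_i'(y),$$
where the sum is a finite convex combination and $s_i,s'_i$ are $\pm1$-valued step functions.

Partition $C$ into sets of normalized measures $\lambda_i$. On the $i$th set put $\alpha_x=\sqrt{2\delta}\,s_i(x)$ and $\beta_y=\sqrt{2\delta}\,s'_i(y)$. Then $\langle\alpha_x,\beta_y\rangle=e_0(x,y)$.

Let $r_k$ be $\pm1$-valued functions tending weakly to zero in $L^2(C)$. Replace $u_x,v_y$ by $u_x+r_k\alpha_x$ and $v_y+r_k\beta_y$. These maps are compact, and the inner product increases by
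$$e_0(x,y)+\langle r_k\alpha_x,v_y\rangle+\langle u_x,r_k\beta_y\rangle .$$
If $\alpha^1,\dots,\alpha^h$ are the values of $\alpha$, the second term has $*$-norm at most $\sum_i\sup_y|\langle r_k\alpha^i,v_y\rangle|$. This tends to zero as $k\to\infty$, by compactness of $v$. The third term is treated in the same way, so a large $k$ works. ∎

**Proposition 7.** *Let $V$ be a graphon, and let $S\subseteq X\subseteq[0,1]$ be measurable with $|S|=\mu>0$. Let $0<\rho\le1/2$ and $\gamma=\rho\mu^2/250$. Let $f$ be a one-root expression of order $r$, and let $\Omega$ be a set of $N$ reals. Suppose that:*

*(i) $\rho\le V\le1-\rho$ on the cross of $S$;*

*(ii) on the graphons $U$ with $\|U-V\|\le\rho$, the map $U\mapsto f^U-1_X$ is bounded by $\gamma$ and is $(\gamma/\rho)$-Lipschitz, in the $L^\infty$ norms;*

*(iii) the function $V1_X$, and each function $V1_B/|B|$ with $B\subseteq S$ and $|B|>0$, takes its values within distance $\gamma$ of $\Omega$.*

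*Then there is a strongly $O(N^2r)$-forcible graphon $W'$ with $\|W'-V\|\le\rho$ that equals $V$ outside the cross of $S$.*

*Proof.* We construct a memory with $\mathcal X=L^\infty$. Indices $i$ are taken modulo $3$.

Partition $[0,1]$ into $Z_0,Z_1,Z_2$ with $|Z_i\cap S|=\mu/3$. Choose pairwise disjoint sets of positive measure
$$A\subseteq Z_0\cap S,\qquad B_i,C_i,R_i\subseteq Z_i\cap S,\qquad |R_i|=\mu/6 .$$
Steps 1, 2 and 3 change $V$ symmetrically on the sets
$$(A\cup B_i)\times C_i,\qquad B_i\times Z_{i+1},\qquad R_i\times Z_i,$$
respectively. These nine sets remain pairwise disjoint when each is united with its transpose, so the steps do not interfere. Only sets of the third type meet their own transposes.

**Step 1: addresses.** Consider the maps $x\mapsto V(x,\cdot)\in L^2(C_i)$. Finite Borel measures on a separable Hilbert space are tight. We may therefore shrink $A$ and the $B_i$, keeping their measures positive, so that on each of them these maps are compact with ranges of diameter at most $c=\gamma^2/30$. We may also assume that the $B_i$ have a common measure $13b$.

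Partition $A$ into sets $A_n$ of measure $2^{-n}|A|$. Partition $B_i$ into sets $B_{i,l,n}$ of measure $b2^{-n}$, where $1\le l\le13$ and $n\ge1$. Put
$$B_{i,l}=\bigcup_nB_{i,l,n},\qquad E_{i,l}=\sum_n2^{-n}\,1_{A_n}\otimes1_{B_{i,l,n}} .$$
Using orthogonal vectors of lengths $2^{-n/2}$, we see that $\|\sum_lE_{i,l}\|_*\le1$.

By the diameter bound, the inner product of $V(x,\cdot)$ and $V(y,\cdot)$ in $L^2(C_i)$, as a function on $A\times B_i$, is within $2c$ of a constant $c_i$ in the $*$-norm. Since $3c<\gamma^2/9$, Lemma 6 gives a kernel $V'$ with $\|V'-V\|\le\gamma$ and
$$\frac1{|C_i|}\int_{C_i}V'(x,z)V'(z,y)\,dz=c_i+c\sum_lE_{i,l}(x,y)\qquad(x\in A,\ y\in B_i). \tag{6}$$

**Step 2: writing the message.** Let $\pi(t)=\prod_{\omega\in\Omega}(t-\omega)$. Its zeros are simple. So on a small interval about $0$ it has Lipschitz local inverses $\phi_\omega$ with $\phi_\omega(0)=\omega$ and $|\phi_\omega-\omega|\le\gamma$.

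Fix $i,l,n$. For $y\in Z_{i+1}$, let $v(y)$ be the average of $V(\cdot,y)$ over $B_{i,l,n}$. Let $\omega(y)$ be the nearest point of $\Omega$, with ties broken downwards. For $s\in B_{i,l,n}$, add
$$\phi_{\omega(y)}\big(2^{-n}g_{l,n}(y)\big)-v(y)$$
to $V'(s,y)$ and to $V'(y,s)$.

For small $[g]$, doing this for all $i,l,n$ defines a kernel $V_g$ that is Lipschitz in $g$. By (iii), $\|V_g-V\|\le2\gamma$. By construction,
$$\pi\Big(\frac1{|B_{i,l,n}|}\int_{B_{i,l,n}}V_g(s,y)\,ds\Big)=2^{-n}g_{l,n}(y)\qquad(y\in Z_{i+1}). \tag{7}$$

**Step 3: making the parts definable.** The sets $Z_i,A,B_{i,l},C_i$ generate a partition with $O(1)$ cells. Round $V1_X$ to $\Omega$ and add tiny constants depending on the cell. This gives a function $\zeta$ with $O(N)$ values and $\|\zeta-V1_X\|\le2\gamma$, such that different cells receive disjoint sets of values.

For $u\in L^\infty$ put $u_i=u1_{Z_i}$ and $\psi_i=1_{R_i}/|R_i|$, and define the kernel
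$$\Gamma u=\sum_i\big(\psi_i\otimes u_i+u_i\otimes\psi_i-\langle u_i,1_X\rangle\,\psi_i\otimes\psi_i\big).$$
Then $(\Gamma u)1_X=u$ and $\|\Gamma u\|\le48\mu^{-2}\|u\|$. If $\|u\|\le5\gamma$, then $V_g+\Gamma u$ is within $\rho$ of $V$, and it is a graphon by (i).

Put $\mathcal N(U)=U(f^U-1_X)$. On the graphons in (ii), this map is bounded by $\gamma$ and has Lipschitz constant at most $\gamma+\gamma/\rho\le2\mu^2/250$. Hence
$$u\longmapsto\zeta-V_g1_X-\mathcal N(V_g+\Gamma u)$$
maps the ball $\|u\|\le5\gamma$ to itself and contracts by a factor at most $96/250$. Its fixed point $u_g$ is Lipschitz in $g$.

The graphons $W_g=V_g+\Gamma u_g$ therefore satisfy (M1). Moreover,
$$W_gf^{W_g}=V_g1_X+u_g+\mathcal N(W_g)=\zeta .$$
So $\zeta$ is definable. By polynomial interpolation, the indicator of every cell is definable with order $O(Nr)$.

**Step 4: reading the message.** Equations (6) and (7) still hold for $W_g$. By (6), each $E_{i,l}$ is definable with order $O(Nr)$. So is $e=E_{i,l}1$, which equals $b4^{-n}$ on $A_n$ and vanishes off $A$. By (7),
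$$\sum_i1_{Z_{i+1}}(y)\prod_{\omega\in\Omega}\big((E_{i,l}\circ W_g)(s,y)-\omega e(s)\big)=e(s)^N2^{-n}g_{l,n}(y)\qquad(s\in A_n).$$
The left side vanishes for $s\notin A$. Its factors have nonadjacent roots, so it is definable with order $O(N^2r)$.

This proves (M2), with $w=2^{-n}(b4^{-n})^N$ on $A_n$. For small $\theta$ we have $\int_{A_n}w\ge\theta^n$ for all $n$, so suitable multiples of $1_{A_n}$ give (M3). Proposition 5 completes the proof. ∎

**Proof of Theorem 2.** Put $\rho=\varepsilon/2$. Obtain $V$ from $W$ by truncating its values on the cross of $S$ to $[\rho,1-\rho]$. Apply Proposition 7 with $X=[0,1]$, with $f=1$, and with $\Omega$ a $\gamma$-net of $[0,1]$ of size $O(\varepsilon^{-1}|S|^{-2})$. ∎

## 5. Proof of Theorem 1(a)

Let $W$ be a graphon and $0<\varepsilon\le1/2$. Put
$$m=\Big\lceil K\sqrt{\log_2(1/\varepsilon)}\,\Big\rceil,$$
where $K$ is a large absolute constant. It suffices to place $W$ on a fraction $1-\varepsilon$ of a strongly $O(m)$-forcible graphon. We do this by finding an expression of order $O(m)$ that approximates the indicator of a small set well enough for Proposition 7.

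**Step 1: an expression that nearly vanishes on $W$.** Let $Y=[0,1-\varepsilon]$. Let $\bar W$ be $W$ rescaled to $Y^2$ and extended by zero. Put $D=\lceil2^{m^2/4}\rceil$.

There are $D$ pairwise nonisomorphic connected rooted graphs $F_1,\dots,F_D$ with $m$ vertices and a common number of edges. Indeed, graphs whose root is adjacent to all other vertices supply at least $2^{\binom{m-1}2}/(m!\,m^2)\ge D$ of them.

Choose $h=\sum_jc_jF_j$ with $\sum_j|c_j|=1$ so that $h^{\bar W}$ is orthogonal to the first $D-1$ eigenfunctions of $\bar W$, ordered by decreasing absolute eigenvalue. The squares of the eigenvalues sum to at most $1$. So the remaining eigenvalues have absolute value at most $D^{-1/2}$.

Form $F'_j$ by attaching a path with $m$ edges to the root of $F_j$ and moving the root to the far end. These rooted graphs are connected and pairwise nonisomorphic. They have $v=2m$ vertices and a common number $k$ of edges.

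Let $e=\sum_jc_jF'_j$. Then $e^{\bar W}$ is obtained by applying the operator $\bar W$ to $h^{\bar W}$ a total of $m$ times. Since $\|h^{\bar W}\|_2\le1$,
$$\|e^{\bar W}\|\le\|\bar W^{m-1}h^{\bar W}\|_2\le D^{-(m-1)/2}\le2^{-m^3/10}. \tag{8}$$

**Step 2: a component on which it is much larger.** Split $[0,1]\setminus Y$ into sets $S_0,\dots,S_v$ of measure $\mu=\varepsilon/(v+1)$. Let $V_0$ equal $\bar W$ on the cross of $Y$, and equal $G_{ab}$ on $S_a\times S_b$. Here $G$ is symmetric, $G_{0b}=1$ for all $b$, and
$$G_{ab}\in\Big[\frac{a+b}{4v},\ \frac{a+b}{4v}+\frac1{8v}\Big]\qquad(1\le a\le b\le v). \tag{9}$$
For every such $G$, the degrees $\delta_0,\dots,\delta_v$ of the sets $S_a$ differ pairwise by at least $\mu/8$. By connectedness of the $F'_j$, we have $e^{V_0}=e^{\bar W}$ on $Y$.

The value of $e^{V_0}$ on $S_1$ is a polynomial $P(G)$ of degree at most $k$ in the variables (9). Choose $j$ with $|c_j|\ge1/D$, and label the vertices of $F'_j$ by $1,\dots,v$, with the root labelled $1$. Consider the monomial $\prod_{ab\in E(F'_j)}G_{ab}$.

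A map from $V(F'_i)$ to $\{0,\dots,v\}$ sending the root to $1$ contributes to this monomial only if it maps the edges bijectively onto those of $F'_j$. Its image then contains $1,\dots,v$, so it is a rooted isomorphism and $i=j$. The coefficient of the monomial therefore has absolute value at least $\mu^{v-1}/D$.

This coefficient equals a mixed partial derivative of $P$ of order $k$, which is constant. Applying Markov's inequality $k$ times on the box (9), we can fix $G$ so that
$$\mu^{v-1}D^{-1}(16vk^2)^{-k}\le|P(G)|\le1. \tag{10}$$

**Step 3: an approximate indicator.** For $a\in\{0,1\}$, let $\pi_a$ be the polynomial of degree $v$ that equals $1$ at $\delta_a$ and $0$ at the other $\delta_b$. The absolute values of its coefficients sum to at most $(16/\mu)^v$. Define an expression $f_0$ and a number $\Lambda$ by
$$f_0^U=\frac{\pi_0(U1)\cdot U\big(\pi_1(U1)\,e^U\big)}{\mu P(G)},\qquad \Lambda=\frac{v^2(16/\mu)^{2v}}{\mu|P(G)|}.$$
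The graphs in $f_0$ have at most $3v+1$ vertices and at most $k+2v+1\le v^2$ edges. Hence $U\mapsto f_0^U$ is $\Lambda$-Lipschitz on graphons.

Clearly $\Lambda\ge27000\mu^{-2}$. Recall that $m\ge K$ and $\log_2(1/\varepsilon)\le m^2/K^2$. If $K$ is large enough, (10) gives
$$\log_2\Lambda=O\big(m\log(1/\varepsilon)+m^2\log m\big)\le m^3/30 .$$
By construction, $f_0^{V_0}$ equals $1$ on $S_0$ and $0$ on $S_1,\dots,S_v$. By (8), its absolute value on $Y$ is at most $\Lambda2^{-m^3/10}\le\Lambda^{-2}$.

**Step 4: applying Proposition 7.** Put $\rho=\Lambda^{-3}$. Obtain $V$ from $V_0$ by truncating its values on the cross of $S_0$ to $[\rho,1-\rho]$. Every graphon $U$ with $\|U-V\|\le\rho$ satisfies
$$\|f_0^U-1_{S_0}\|\le2\rho\Lambda+\Lambda^{-2}=3\Lambda^{-2}.$$

Set $f=3f_0^2-2f_0^3$. The polynomial $3t^2-2t^3$ fixes $0$ and $1$. Within distance $3\Lambda^{-2}$ of these points, its derivative has absolute value at most $36\Lambda^{-2}$. So on the same set of graphons, the map $U\mapsto f^U-1_{S_0}$ is bounded by $108\Lambda^{-4}\le\rho\mu^2/250$. Its Lipschitz constant is at most $36/\Lambda\le\mu^2/250$.

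Proposition 7 now applies with $S=X=S_0$, with $r=O(m)$, and with
$$\Omega=\{\rho,\ 1-\rho,\ \mu\rho,\ \mu(1-\rho)\}.$$
It gives a strongly $O(m)$-forcible graphon equal to $\bar W$ on $Y^2$. ∎

## 6. Proof of Theorem 1(b)

We prove a bound for arbitrary families.

**Proposition 8.** *Let $\mathcal F$ be a nonempty finite family of pairwise nonisomorphic connected graphs, each with at least one edge. Put $s=\sum_{F\in\mathcal F}|V(F)|$. Some graphon does not occupy a fraction $1-1/(8s^2)$ or more of any graphon forced by $\mathcal F$.*

To deduce Theorem 1(b), take all connected graphs with $2,\dots,n$ vertices. Densities are multiplicative over components, so this family forces every $n$-forcible graphon. Here $s\le n2^{\binom n2}$, and hence $8s^2\le2^{n^2}$ for $n\ge10$.

*Proof.* Let $\nabla_F^W$ be the kernel satisfying
$$\frac{d}{du}t(F,W+uH)\Big|_{u=0}=\iint\nabla_F^W\,H$$
for all kernels $H$. Explicitly, delete an edge of $F$, make its ends the roots, symmetrize, and sum over the edges. Define the Gram determinant
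$$\mathcal D(W)=\det\Big(\iint W(1-W)\,\nabla_F^W\,\nabla_{F'}^W\Big)_{F,F'\in\mathcal F},$$
where the products are pointwise. It is nonnegative and bounded on graphons. By [1], both $\mathcal D(W)$ and $\iint W(x,y)^2$ are invariant under weak isomorphism. We freely use graphons on other atomless standard probability spaces, since these spaces are isomorphic to $[0,1]$.

**Claim 1: $\mathcal D^*:=\sup_W\mathcal D(W)$ is positive.** We use disjoint unions, as in [3]. View a symmetric $s\times s$ matrix $G$ with entries in $(0,1)$ as a step graphon.

No nontrivial linear combination of the polynomials $t(F,G)$ is constant. To see this, take a graph $F$ in the combination with the most vertices, and label its vertices by distinct elements of $\{1,\dots,s\}$. The monomial $\prod_{ab\in E(F)}G_{ab}$ comes from no other graph in the combination.

It follows that the vectors $(\partial t(F,G)/\partial G_{ab})_{F\in\mathcal F}$, over all $G,a,b$, span $\mathbb R^{\mathcal F}$. Choose a basis among them, arising from matrices $G^1,\dots,G^q$. Let $W$ be block diagonal with these $q$ blocks, of equal sizes. Then
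$$t(F,W)=q^{-|V(F)|}\sum_jt(F,G^j).$$
If $\sum_Fc_F\nabla_F^W$ vanishes on $\{0<W<1\}$, then the vector $(c_Fq^{-|V(F)|})_F$ is orthogonal to the chosen basis, so it is zero. Thus $\mathcal D(W)>0$.

**Claim 2: if $\mathcal D(W)>0$, then $\mathcal F$ does not force $W$.** On $[0,1]\times\{-1,1\}$, with the uniform measure, define
$$W_{a,b}\big((x,\sigma),(y,\sigma')\big)=W(x,y)+W(x,y)\big(1-W(x,y)\big)\Big(\sum_Fa_F\nabla_F^W(x,y)+b\sigma\sigma'\Big).$$
This is a graphon for small $a\in\mathbb R^{\mathcal F}$ and $b\in\mathbb R$.

A simple graph with one or two edges has a vertex of degree one. Averaging over the signs therefore gives $t(F,W_{a,b})=t(F,W_{a,0})+O(|b|^3)$. The Jacobian of $(t(F,W_{a,b}))_F$ with respect to $a$ at the origin is the Gram matrix above, which is invertible.

The implicit function theorem gives $a(b)=O(|b|^3)$ such that $W_{a(b),b}$ has the same $\mathcal F$-densities as $W$. However,
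$$\iint W_{a(b),b}^2=\iint W^2+b^2\iint W^2(1-W)^2+O(|b|^3).$$
The coefficient of $b^2$ is positive because $\mathcal D(W)>0$. So for small $b\ne0$ the two graphons are not weakly isomorphic.

**Conclusion.** Choose $W$ with $\mathcal D(W)>\mathcal D^*/2$. (Maximizing a determinant in this way is the classical device behind Fekete points.) Suppose that $W$ occupies a set $Y$ of measure $1-\varepsilon$ in $W'$, where $\varepsilon\le1/(8s^2)$. If $\varepsilon=0$, Claim 2 applies to $W'$ directly.

Otherwise, for $\tau\in[0,1]$, rescale the measure to give $Y$ mass $1-\tau$ and its complement mass $\tau$. Let $p(\tau)$ be $\mathcal D(W')$ computed with this measure. Each Gram entry is an integral over $|V(F)|+|V(F')|-2$ points, so $p$ is a polynomial of degree at most $2s$. Moreover,
$$0\le p\le\mathcal D^*\ \text{ on }[0,1],\qquad p(0)=\mathcal D(W),\qquad p(\varepsilon)=\mathcal D(W').$$
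Markov's inequality, applied to $p-\mathcal D^*/2$, gives $|p'|\le4s^2\mathcal D^*$. Hence
$$\mathcal D(W')>\mathcal D^*/2-4s^2\varepsilon\,\mathcal D^*\ge0.$$
By Claim 2, $\mathcal F$ does not force $W'$. ∎

## 7. Proof of Theorem 3

We construct a memory with $\mathcal X=C^\infty$. In this section, a change is *small* if it is small in the $C^j$ norm.

**Step 1: a polynomial background.** Choose a closed interval $I\subset S$ of positive length. Choose a smooth $\chi:[0,1]\to[0,1]$ that is supported in $S$ and equals $1$ on $I$. Choose a symmetric polynomial $p$ that is $C^j$-close to $W$ and has values in $(0,1)$. For example, take a Bernstein polynomial of $W$ and move it slightly towards $1/2$. Put
$$\Xi=(1-\chi)\otimes(1-\chi),\qquad V=\Xi W+(1-\Xi)p,$$
with pointwise products. This is a $C^k$ graphon, as close to $W$ as we wish. It equals $W$ off the cross of $S$, and equals $p$ on the cross of $I$. All later changes take place on the cross of $I$, so they produce graphons if they are small enough.

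Choose disjoint closed intervals $I_0,I_1,I_2\subset I$. Choose smooth functions $\lambda_0,\lambda_1,\lambda_2$ with $\sum_i\lambda_i^2=1$ and $\lambda_i=1$ on $I_i$. Thus $\lambda_i$ vanishes on the other two intervals. Indices $i$ are again taken modulo $3$.

Choose pairwise disjoint closed intervals of positive length
$$A\subset I_0,\qquad R_i,\ C_i,\ B_{i,1},\dots,B_{i,13}\subset I_i .$$
For each interval $J$ among $A,C_i,B_{i,l}$, choose a smooth $\chi_J$ that is supported in $J$ and equals $1$ on a subinterval. In that subinterval choose smooth functions $\beta_{J,n}\ge0$, for $n\ge1$, with disjoint supports and $\int\beta_{J,n}^2=1$. We obtain them by rescaling one bump function to intervals of length proportional to $n^{-2}$. Each fixed derivative is then bounded by a polynomial in $n$.

Put $R=R_0\cup R_1\cup R_2$. Let $\Sigma$ be the union of $R^2$, the sets $R_i\times\{\lambda_i\ne0\}$, and their transposes.

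**Step 2: corrections supported on $\Sigma$.** Let $\mathcal V$ be a finite-dimensional space of polynomials, with basis $(f_a)$. The $f_a$ are linearly independent on every interval. So there are smooth $\psi_{i,a}$ supported in $R_i$ with $\langle\psi_{i,a},f_b\rangle=\delta_{ab}$. For a $C^k$ kernel $\Delta$, define
$$\Pi=\sum_af_a\otimes\psi_{0,a},\qquad \Theta=\sum_{i,a}(\lambda_i^2\cdot\Delta f_a)\otimes\psi_{i,a},$$
$$\Gamma_{\mathcal V}\Delta=(\mathrm{Id}-\Pi^*)\circ\Theta+\Theta^*\circ(\mathrm{Id}-\Pi)+\Pi^*\circ\Delta\circ\Pi .$$
This is a $C^k$ kernel vanishing outside $\Sigma$. The linear map $\Gamma_{\mathcal V}$ is bounded in both the $C^0$ and the $C^j$ norm. For $f\in\mathcal V$ we have $\Pi f=f$ and $\Theta f=\Delta f$, and therefore
$$(\Gamma_{\mathcal V}\Delta)f=\Delta f\qquad(f\in\mathcal V). \tag{11}$$

**Step 3: making the coordinate and the cutoffs definable.** We modify $V$ in rounds $t=0,1,\dots$. Round $t$ fixes the function $\zeta_t=Vf_t$, where $f_0=1,f_1,\dots$ are orthonormal polynomials.

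In round $t$, let $\phi\in C^k$ be close to $Vf_t$. Let $h$ be the component of $\phi-Vf_t$ orthogonal to $f_0,\dots,f_{t-1}$. Add $\Gamma_{\mathcal V}\Delta$ to $V$, where
$$\mathcal V=\operatorname{span}(f_0,\dots,f_t),\qquad \Delta=f_t\otimes h+h\otimes f_t-\langle h,f_t\rangle f_t\otimes f_t .$$
By (11), this preserves $\zeta_0,\dots,\zeta_{t-1}$ and gives
$$\zeta_t\in\phi+\operatorname{span}(f_0,\dots,f_{t-1}).$$
The change is as small as we wish if $\phi$ is close enough to $Vf_t$. We require it to be at most $2^{-t}$ times a small constant.

In round $0$, make $\zeta_0$ a nonconstant polynomial. Let $f_0,f_1,\dots$ be obtained by orthonormalizing $1,\zeta_0,\zeta_0^2,\dots$.

Let $\mathcal M$ be the $\mathbb R[\zeta_0]$-module generated by $1$ and the functions $\zeta_t$ fixed so far. As long as $\mathcal M\ne\mathbb R[x]$, choose the next $\phi$ to be a polynomial outside $\mathcal M$. Such polynomials are dense, because $\mathcal M$ is a proper subspace of $\mathbb R[x]$. Each such round strictly enlarges $\mathcal M$. Since $\mathbb R[x]$ is a finitely generated module over the Noetherian ring $\mathbb R[\zeta_0]$, we reach $\mathcal M=\mathbb R[x]$ after finitely many rounds.

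Now perform one more round for each of the functions $\chi_J$ and $\lambda_i$. In it, take $\phi$ to be a polynomial plus a small nonzero multiple of that function.

Let $V$ be the resulting graphon, and let $\mathcal V$ be the span of all the $f_t$ used. Suppose that a kernel $U$ acts on $\mathcal V$ as $V$ does. Then $\zeta_0=U1$ is definable in $U$. Hence so is each $f_t$ used, and so is $\zeta_t=Uf_t$. It follows that **all polynomials, all $\chi_J$ and all $\lambda_i$ are definable in $U$.**

**Step 4: the memory.** Fix a small $\delta>0$. For a message $g$, put
$$H_g=\sum_{i,n}3^{-n}\Big(\delta\,\beta_{A,n}\otimes\beta_{C_i,n}+\sum_l\beta_{B_{i,l},n}\otimes\big(\delta\,\beta_{C_i,n}+\lambda_{i+1}g_{l,n}\big)\Big),$$
$$\Delta_g=H_g+H_g^*,\qquad W_g=V+\Delta_g-\Gamma_{\mathcal V}\Delta_g .$$
The series converges with all its derivatives. For small $[g]$, the kernel $W_g$ is a $C^k$ graphon. Condition (M1) holds because $\sum_n(2/3)^n\|\beta_{J,n}\|<\infty$.

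By (11), $W_g$ acts on $\mathcal V$ as $V$ does. So by Step 3, the kernel $L=W_g-p$ and all $\chi_J,\lambda_i$ are definable in $W_g$.

The three sets below lie in the cross of $I$ and avoid $\Sigma$, so $L=\Delta_g$ on them. Since each $\lambda_i$ vanishes on $I_{i+1}\cup I_{i+2}$, we obtain
$$L=\begin{cases}\delta\sum_n3^{-n}\,\beta_{A,n}\otimes\beta_{C_i,n}&\text{on }A\times C_i,\\[2pt] \delta\sum_n3^{-n}\,\beta_{C_i,n}\otimes\beta_{B_{i,l},n}&\text{on }C_i\times B_{i,l},\\[2pt] \sum_n3^{-n}\,\beta_{B_{i,l},n}\otimes(\lambda_{i+1}g_{l,n})&\text{on }B_{i,l}\times\{\lambda_{i+1}\ne0\}.\end{cases}$$
Orthonormality of the bumps and the identity $\sum_i\lambda_i^2=1$ now give
$$\begin{aligned}&\sum_i\iint\chi_A(s)L(s,z)\,\chi_{C_i}(z)L(z,t)\,\chi_{B_{i,l}}(t)L(t,y)\,\lambda_{i+1}(y)\,dz\,dt\\&\qquad=\delta^2\sum_n27^{-n}\beta_{A,n}(s)\,g_{l,n}(y).\end{aligned}$$
This is (M2), with $A_n=\operatorname{supp}\beta_{A,n}$ and $w=\delta^2\sum_n27^{-n}\beta_{A,n}$. Condition (M3) holds with $\theta=1/54$ and $\tau_n=\delta^{-2}2^{-n}\beta_{A,n}$.

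Make the changes in Steps 1 and 3, and then $\delta$, so small that the graphon of the zero message is within $\varepsilon/2$ of $W$ in $C^j$. For every small $\eta>0$, Proposition 5 gives a message $g$ such that $W_{\eta g}$ is strongly $n$-forcible for some $n$. The entries of $g$ lie in a bounded subset of $C^\infty$ that does not depend on $\eta$. Hence $\|W_{\eta g}-W\|_{C^j}\le\varepsilon$ when $\eta$ is small enough. This graphon is $C^k$ and equals $W$ outside the cross of $S$. ∎
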